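\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ll}{\langle\hspace{-.7mm}\langle}
\newcommand{\rr}{\rangle\hspace{-.7mm}\rangle}

\title{A short proof of the Cohen-Lyndon property\\ for group theoretic Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun proved that sufficiently deep Dehn fillings of a weakly hyperbolically embedded family of subgroups have the Cohen-Lyndon property. We give an elementary proof of this theorem in full generality. It consists of one estimate for slim triangles, a shortlex order on the coned-off Cayley graph, and a ping-pong argument.
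\end{abstract}

\section{Introduction}

\paragraph{1.1 Group theoretic Dehn fillings.}
Gluing a solid torus to a boundary torus of a $3$-manifold kills a subgroup of the corresponding peripheral subgroup of the fundamental group. The algebraic version of this operation starts with groups $N\lhd H\leqslant G$ and produces $G/\ll N\rr$, where $\ll N\rr$ denotes the normal closure in $G$. This quotient is called a \textit{Dehn filling}. Analogs of Thurston's hyperbolic Dehn filling theorem were obtained by Osin \cite{Osin} and Groves-Manning \cite{GM} for relatively hyperbolic groups, and by Dahmani-Guirardel-Osin \cite{DGO} for hyperbolically embedded subgroups $H\hookrightarrow_h G$.

\paragraph{1.2 The kernel of a filling.}
It is shown in \cite{DGO} that the kernel of a deep filling is a free product of some conjugates of $N$. The Cohen-Lyndon property, named after a theorem about free groups \cite{CL}, says that the conjugating elements can be taken to form a left transversal of $H\ll N\rr$. Groves-Manning-Sisto \cite[Theorem 4.8]{GMS} established it for finitely generated relatively hyperbolic groups, and Sun \cite[Theorem 5.1]{Sun} for arbitrary weakly hyperbolically embedded families. Recent applications include \cite{ACOS,FS}.

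\paragraph{1.3 Motivation: a question on the proof.}
Two methods are available for results of this kind. Sun's proof combines surgery on van Kampen diagrams with holes, a linear bound for isolated components of geodesic polygons, and the Dehn filling theorem of \cite{DGO}. The other method exhausts a space by an increasing sequence of \textit{windmills} \cite{DGO} or \textit{spiderwebs} \cite{GMS}, and controls the geometry of each of them by induction; as noted in \cite{Sun}, it also leads to the Cohen-Lyndon property. Its most economical versions known to us are those of Clay-Mangahas-Margalit \cite{CMM} and Bestvina-Dickmann-Domat-Kwak-Patel-Stark \cite{BDD}, which build the windmills in a projection complex and use the theory of such complexes.

\begin{question}
Can one specify all the free factors at once, and verify the decomposition directly from the slimness of triangles?
\end{question}

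We show that one can.

\section{Main results}

\paragraph{2.1 The Cohen-Lyndon theorem for $\ll N\rr$.}
For a single hyperbolically embedded subgroup, the statement is the following.

\begin{theorem}[{\cite[Theorem 2.5]{Sun}}]\label{simple}
Let $H\hookrightarrow_h G$. There is a finite set $\mathcal F\subset H\setminus\{1\}$ such that, whenever $N\lhd H$ is disjoint from $\mathcal F$, some left transversal $T$ of $H\ll N\rr$ in $G$ satisfies
$$\ll N\rr=\prod^{\ast}_{t\in T}tNt^{-1}.$$
\end{theorem}

Here $\prod^\ast$ denotes the internal free product. We prove Sun's general theorem (Theorem \ref{main} below), which has no finiteness or properness hypothesis. The only result quoted in the proof is the quasi-isometry invariance of hyperbolicity. The equality $H\cap\ll N\rr=N$, which is an input in \cite{Sun}, comes out of the argument. Sun's explicit depth constant can be recovered as well (Remark \ref{constant}).

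\paragraph{2.2 The method.}
Each vertex $v=gH$ of the coned-off Cayley graph carries the group $N_v=gNg^{-1}$. We well-order the vertices and say that $v$ \textit{lowers} $x$ if $x$ is not the least element of its $N_v$-orbit. Geometry is needed for just two facts:
\begin{enumerate}
\item[(i)] if $v$ lowers $x$, then $v<x$;
\item[(ii)] if $u<v$ and both lower $x$, then $u$ lowers $v$.
\end{enumerate}
Let $S$ be the set of vertices that nothing lowers. By (i), the groups $N_s$, $s\in S$, generate $\ll N\rr$. By (ii), different elements of $S$ lower disjoint sets of vertices, and these sets form a ping-pong table.

Several ingredients are borrowed. The coned-off graph is Farb's \cite{Farb}. Angles in hyperbolic graphs are developed in \cite{Dah,DY}, and Lemma \ref{angle} is a standard fact about them. Viewing the groups $N_v$ as rotations goes back to Gromov and \cite{DGO}, and \eqref{spin} below is the spinning condition of \cite{CMM}. Our order is a shortlex order, as in Schreier's minimal transversals. It is modeled on the transversals of \cite[Section 4]{Sun}, which are geodesic, closed under prefixes, and minimize the relative length of peripheral letters. Decreasing a complexity by one rotation is familiar from \cite{DHS}, and Arenas \cite{Are} uses a different order, on relator cycles, to prove the Cohen-Lyndon property for small cancellation presentations. The last step is Klein's ping-pong argument, with $S$ in the role of a Dirichlet domain. What we believe to be new is (ii), and its use in place of diagrams and windmills.

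\paragraph{2.3 Organization of the paper.}
Section \ref{prelim} contains the definitions and the estimate for triangles. The order and the transversals are defined in Section \ref{transversal}, and the main theorem is proved in Section \ref{proof}. Section \ref{modules} deduces the description of relative relation modules.

\section{Preliminaries}\label{prelim}

\subsection{Hyperbolically embedded subgroups}

Let $\{H_\lambda\}_{\lambda\in\Lambda}$ be a family of subgroups of a group $G$, and let $X=X^{-1}$ be a subset of $G$ which generates $G$ together with these subgroups. Write $\Gamma$ for the Cayley graph of $G$ over the alphabet $X\sqcup\bigsqcup_{\lambda}H_\lambda$. Call a path in $\Gamma$ \textit{$H_\lambda$-admissible} if none of its edges both has its endpoints in $H_\lambda$ and is labeled by a letter of the alphabet $H_\lambda$. For $h,k\in H_\lambda$, let $\widehat d_\lambda(h,k)\in[0,\infty]$ be the infimum of the lengths of $H_\lambda$-admissible paths from $h$ to $k$. This is a left-invariant metric on $H_\lambda$, possibly with infinite values.

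\begin{definition}[\cite{DGO}]
The family is \textit{weakly hyperbolically embedded}, written $\{H_\lambda\}_{\lambda\in\Lambda}\hookrightarrow_{wh}(G,X)$, if $\Gamma$ is Gromov hyperbolic. It is \textit{hyperbolically embedded}, written $\{H_\lambda\}_{\lambda\in\Lambda}\hookrightarrow_h G$, if $X$ can be chosen so that $\Gamma$ is hyperbolic and, for each $\lambda$, all $\widehat d_\lambda$-balls of finite radius are finite.
\end{definition}

\begin{definition}[\cite{Sun}]\label{CLp}
Let $N_\lambda\lhd H_\lambda$ for $\lambda\in\Lambda$, and put $K=\ll\bigcup_\lambda N_\lambda\rr$. The triple $(G,\{H_\lambda\},\{N_\lambda\})$ has the \textit{Cohen-Lyndon property} if there are left transversals $T_\lambda$ of $H_\lambda K$ in $G$ such that
$$K=\prod^{\ast}_{\lambda\in\Lambda,\ t\in T_\lambda}tN_\lambda t^{-1}.$$
\end{definition}

From now on, we fix $\{H_\lambda\}_{\lambda\in\Lambda}\hookrightarrow_{wh}(G,X)$, and $N_\lambda$ and $K$ are as in Definition \ref{CLp}.

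\subsection{The coned-off graph}\label{coned}

Let $\mathcal C=\bigsqcup_\lambda G/H_\lambda$, and let $\mathcal E$ be the set of pairs $\{g,gx\}$ with $g\in G$ and $x\in X\setminus\{1\}$. Let $\Omega$ be the bipartite graph with vertex set $V=G\sqcup\mathcal C\sqcup\mathcal E$ in which $g\in G$ is joined to every member of $\mathcal C\sqcup\mathcal E$ containing it. The group $G$ acts on $\Omega$ by left multiplication. Edges have length $1$, and $d$ is the path metric. We write $o$ for the vertex $1\in G$ and put $|x|=d(o,x)$.

A path of length $2\ell$ in $\Omega$ between elements of $G$ has a \textit{shadow} in $\Gamma$ of length at most $\ell$. To obtain it, consider each subpath $(g,w,g')$ with $g,g'\in G$. Delete it if $g=g'$. Otherwise replace it by the edge from $g$ to $g'$ labeled by $g^{-1}g'$, read as a letter of $X$ if $w\in\mathcal E$ and as a letter of $H_\lambda$ if $w\in G/H_\lambda$. Conversely, distinct adjacent vertices of $\Gamma$ have a common neighbor in $\Omega$.

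Hence $\Omega$ is connected, $d$ restricts on $G$ to twice the metric of $\Gamma$, and $\Omega$ is quasi-isometric to $\Gamma$. A geodesic space quasi-isometric to a hyperbolic geodesic space is hyperbolic \cite[Theorem III.H.1.9]{BH}. So we may fix an integer $\delta\geqslant0$ such that, in every geodesic triangle of $\Omega$ with corners in $V$, each vertex of a side is within $\delta$ of a vertex of one of the other two sides. Put
$$\theta=4\delta+1.$$

For $v=gH_\lambda\in G/H_\lambda$, let $N_v=gN_\lambda g^{-1}$. This does not depend on the choice of $g\in v$, because $N_\lambda\lhd H_\lambda$. For $v\in V\setminus\mathcal C$, let $N_v=\{1\}$. Then $N_v$ fixes $v$, we have $N_{gv}=gN_vg^{-1}$ for all $g\in G$, and the groups $N_v$ generate $K$.

\subsection{Angles}

For neighbors $a,b$ of a vertex $v$, put $\angle_v(a,b)=\widehat d_\lambda(1,a^{-1}b)$ if $v\in G/H_\lambda$, and $\angle_v(a,b)=0$ if $v\notin\mathcal C$. Then
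\begin{equation}\label{detour}
\angle_v(a,b)\leqslant\ell\quad\text{if some path of length at most $2\ell$ from $a$ to $b$ avoids $v$.}
\end{equation}
Indeed, if $v\in G/H_\lambda$ and $p$ is such a path, then $a^{-1}p$ avoids the vertex $H_\lambda\in G/H_\lambda$, so its shadow is $H_\lambda$-admissible.

For $x\neq v$, let $\pi_v(x)$ be the nonempty set of neighbors of $v$ which lie on a geodesic from $v$ to $x$. Extend the angle to all vertices $x,y\neq v$ by
$$\angle_v(x,y)=\sup\{\angle_v(a,b)\mid a\in\pi_v(x),\ b\in\pi_v(y)\}.$$
The extended angle inherits symmetry, the triangle inequality, and the invariance $\angle_{gv}(gx,gy)=\angle_v(x,y)$ for $g\in G$.

\begin{lemma}\label{angle}
If some geodesic from $x$ to $y$ avoids $v$, then $\angle_v(x,y)\leqslant\theta$.
\end{lemma}

\begin{proof}
Let $r$ be such a geodesic. Let $p$ and $q$ be any geodesics from $v$ to $x$ and to $y$, with second vertices $a$ and $b$. By \eqref{detour}, it is enough to join $a$ to $b$ by a path of length at most $8\delta+2$ avoiding $v$.

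There is a path of length at most $2\delta$, avoiding $v$, from $a$ to a vertex $a'$ of $q\cup r$. Indeed, if $d(v,x)\leqslant\delta+1$, follow $p$ to $x$. Otherwise, follow $p$ to its vertex at distance $\delta+1$ from $v$, and then cross to $q\cup r$ in at most $\delta$ steps, which are too few to reach $v$. In the same way, join $b$ to a vertex $b'$ of $p\cup r$. Both $a'$ and $b'$ are within $2\delta+1$ of $v$.

If $a'\in q$, continue from $a'$ along $q$ to $b$, for a total length of at most $4\delta$. The case $b'\in p$ is symmetric. Otherwise $a'$ and $b'$ lie on $r$, and the segment of $r$ between them has length at most $4\delta+2$. The total length is then at most $2\delta+(4\delta+2)+2\delta$.
\end{proof}

\section{Construction of the transversals}\label{transversal}

For each vertex $v$, choose a well-order $<_v$ on the set of its neighbors. For $v\neq o$, we require small angles to come first:
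\begin{equation}\label{small}
\angle_v(o,a)\leqslant2\theta<\angle_v(o,b)\quad\Longrightarrow\quad a<_vb.
\end{equation}

Order the finite paths of $\Omega$ starting at $o$ as follows. Put $p\prec q$ if $p$ is shorter than $q$. If $p\neq q$ have the same length, let $v$ be the last vertex of their longest common initial segment, and put $p\prec q$ if the next vertex of $p$ precedes the next vertex of $q$ under $<_v$. This is a well-order: to find the least member of a nonempty set of paths, keep the shortest ones, then those with the least first step, and so on.

Let $\gamma(x)$ be the least path from $o$ to $x$. It is a geodesic. We well-order $V$ by
$$x<y\quad\Longleftrightarrow\quad\gamma(x)\prec\gamma(y).$$
In particular, $|x|<|y|$ implies $x<y$, and $o$ is the least vertex.

\begin{lemma}\label{prefix}
If $v$ lies on $\gamma(x)$ and $g\in G$ satisfies $gv<v$, then $gx<x$.
\end{lemma}

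\begin{proof}
Write $\gamma(x)=p\cdot q$, where $p$ ends at $v$. Since $\gamma(gv)\prec\gamma(v)\preceq p$, the path $\gamma(gv)\cdot gq$ from $o$ to $gx$ precedes $p\cdot q$.
\end{proof}

\begin{definition}\label{lower}
A vertex $v$ \textit{lowers} a vertex $x$ if $nx<x$ for some $n\in N_v$; this forces $n\neq1$ and $x\neq v$. Let $S$ be the set of vertices which are not lowered by any vertex. For $\lambda\in\Lambda$, form $T_\lambda\subset G$ by choosing one element from each coset that belongs to $S\cap(G/H_\lambda)$.
\end{definition}

\section{Main theorem and its proof}\label{proof}

\begin{theorem}[{\cite[Theorem 5.1]{Sun}}]\label{main}
Let $\{H_\lambda\}_{\lambda\in\Lambda}\hookrightarrow_{wh}(G,X)$. There is $C>0$ with the following property. If the subgroups $N_\lambda\lhd H_\lambda$ satisfy
\begin{equation}\label{deep}
\widehat d_\lambda(1,n)>C\quad\text{for all $\lambda\in\Lambda$ and $n\in N_\lambda\setminus\{1\}$,}
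\end{equation}
then $(G,\{H_\lambda\},\{N_\lambda\})$ has the Cohen-Lyndon property. Moreover, $H_\lambda\cap K=N_\lambda$ for every $\lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{simple}]
Choose $X$ witnessing $H\hookrightarrow_hG$. The set $\mathcal F=\{h\in H\setminus\{1\}\mid\widehat d(1,h)\leqslant C\}$ is finite, and $N\cap\mathcal F=\emptyset$ is condition \eqref{deep}.
\end{proof}

We prove Theorem \ref{main} with $C=4\theta$. Assume \eqref{deep}, and let $n\in N_v\setminus\{1\}$, so that $v\in G/H_\lambda$ for some $\lambda$. If $x\neq v$ and $a\in\pi_v(x)$, then $na\in\pi_v(nx)$ and $a^{-1}na\in N_\lambda\setminus\{1\}$. Therefore
\begin{equation}\label{spin}
\angle_v(x,nx)>4\theta\quad\text{for all $x\neq v$ and $n\in N_v\setminus\{1\}$.}
\end{equation}
By Lemma \ref{angle}, for every vertex $x$ and every $n\in N_v\setminus\{1\}$,
\begin{equation}\label{through}
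\text{all geodesics from $x$ to $nx$ contain $v$.}
\end{equation}
In particular, $v$ is the only vertex fixed by $n$.

\begin{lemma}\label{first}
Suppose that $v$ lowers $x$. Then $v<x$, and if $v\neq o$, then $\angle_v(o,x)>2\theta$.
\end{lemma}

\begin{proof}
As $o$ is the least vertex, we may assume $v\neq o$. It is enough to prove the angle inequality, since Lemma \ref{angle} then places $v$ on $\gamma(x)$, so that $|v|<|x|$.

Take $n\in N_v$ with $nx<x$, and suppose that $\angle_v(o,x)\leqslant2\theta$. By \eqref{spin} and the triangle inequality, $\angle_v(o,nx)>2\theta$. So Lemma \ref{angle} gives $\gamma(nx)=p\cdot q$, where $p$ ends at $v$. The path $n^{-1}q$ is a geodesic from $v$ to $x$. Let $a$ be its second vertex, so that $na$ is the second vertex of $q$. Since $a\in\pi_v(x)$, we have $\angle_v(o,a)\leqslant2\theta$, and hence $\angle_v(o,na)>2\theta$ by \eqref{spin}. Thus $a<_vna$ by \eqref{small}. It follows that the path $p\cdot n^{-1}q$ from $o$ to $x$ precedes $\gamma(nx)$, which contradicts $nx<x$.
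\end{proof}

\begin{lemma}\label{second}
If $u<v$ and both $u$ and $v$ lower $x$, then $u$ lowers $v$. In particular, each vertex is lowered by at most one element of $S$.
\end{lemma}

\begin{proof}
Take $n\in N_u$ with $nx<x$, and suppose that $u$ does not lower $v$. Since $n$ fixes only $u$, we get $u<v<nv$. In particular, $v\neq o$ and $|u|\leqslant|v|\leqslant|nv|$.

A geodesic from $o$ to $no$ contains $u$ by \eqref{through}, and $u$ is its midpoint because $nu=u$. So each of its other vertices is at distance less than $|u|$ from $o$ or from $no$. The vertex $nv\neq u$ is at distance $|nv|$ from $o$ and $|v|$ from $no$, so it is not on this geodesic. Lemmas \ref{angle} and \ref{first} now give
$$\angle_{nv}(o,no)\leqslant\theta,\qquad\angle_{nv}(no,nx)=\angle_v(o,x)>2\theta.$$
Hence $\angle_{nv}(o,nx)>\theta$, and $nv$ lies on $\gamma(nx)$ by Lemma \ref{angle}. As $n^{-1}(nv)<nv$, Lemma \ref{prefix} yields $n^{-1}(nx)<nx$. This contradicts $nx<x$.
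\end{proof}

The rest of the proof uses no geometry.

\begin{proposition}\label{generate}
The groups $N_s$, $s\in S$, generate $K$, and every $K$-orbit in $V$ meets $S$.
\end{proposition}

\begin{proof}
Let $L=\langle N_s\mid s\in S\rangle\leqslant K$. If $v=gs$ with $g\in L$ and $s\in S$, then $N_v=gN_sg^{-1}\leqslant L$. So it suffices to show that $V=LS$. If not, let $x$ be the least vertex outside $LS$. Since $x\notin S$, we have $nx<x$ for some vertex $v$ and some $n\in N_v$, and $v<x$ by Lemma \ref{first}. By minimality, $v$ and $nx$ belong to $LS$. Thus $n\in L$ and $x=n^{-1}(nx)\in LS$, a contradiction.
\end{proof}

\begin{proposition}\label{free}
We have $K=\prod^{\ast}_{s\in S}N_s$. Moreover, if $g\in K$ and both $x$ and $gx$ belong to $S$, then $g\in N_x$, and so $gx=x$.
\end{proposition}

\begin{proof}
Call a product $n_k\cdots n_1$ \textit{reduced} if $n_i\in N_{s_i}\setminus\{1\}$, where $s_i\in S$ and consecutive $s_i$ are distinct. We claim that for such a product with $k\geqslant1$,
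\begin{equation}\label{pingpong}
n_k\cdots n_1x\notin S\quad\text{for all $x\in S\setminus\{s_1\}$.}
\end{equation}

Put $x_0=x$ and $x_i=n_ix_{i-1}$. We show by induction that $s_i$ lowers $x_i$ for $1\leqslant i\leqslant k$. First, $s_i$ neither equals nor lowers $x_{i-1}$. For $i=1$, this is the assumption on $x$. For $i>1$, the vertex $x_{i-1}$ is lowered by $s_{i-1}$, so it is not in $S$, and by Lemma \ref{second} it is not lowered by $s_i$. Since $n_i$ fixes only $s_i$, it follows that $x_{i-1}<x_i$. In other words, $n_i^{-1}x_i<x_i$, so $s_i$ lowers $x_i$. This proves \eqref{pingpong}.

A reduced product with $k=1$ is nontrivial by definition, and one with $k\geqslant2$ is nontrivial by \eqref{pingpong} with $x=s_2$. Together with Proposition \ref{generate}, this gives the first assertion.

For the second, write $g=n_k\cdots n_1n_0$, where $n_0\in N_x$ may be trivial, $n_k\cdots n_1$ is reduced, and $s_1\neq x$ if $k\geqslant1$. Then $n_k\cdots n_1x=gx\in S$, so $k=0$ by \eqref{pingpong}.
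\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{generate} and \ref{free}, $S$ meets each $K$-orbit in $V$ exactly once. Since $K$ is normal, two vertices $gH_\lambda$ and $g'H_\lambda$ lie in the same $K$-orbit if and only if $gH_\lambda K=g'H_\lambda K$. So the set $T_\lambda$ of Definition \ref{lower} is a left transversal of $H_\lambda K$ in $G$. Omitting the trivial groups $N_s$ with $s\notin\mathcal C$, we obtain
$$K=\prod^{\ast}_{s\in S\cap\mathcal C}N_s=\prod^{\ast}_{\lambda\in\Lambda,\ t\in T_\lambda}tN_\lambda t^{-1}.$$
Finally, Proposition \ref{free} shows that the stabilizer of $x$ in $K$ is $N_x$ for all $x\in S$, and hence, by conjugation, for all $x\in V$. For $x=H_\lambda$, this reads $H_\lambda\cap K=N_\lambda$.
\end{proof}

\begin{remark}\label{constant}
Our constant is $C=16\delta+4$. The proof in \cite{Sun} gives $C=24D$, where $D$ comes from \cite[Proposition 4.14]{DGO}. That proposition implies the following. Suppose that one side of a geodesic $m$-gon in $\Gamma$ is an edge labeled by $h\in H_\lambda$, and that no other $H_\lambda$-labeled edge of the polygon has its endpoints in the same left coset of $H_\lambda$. Then $\widehat d_\lambda(1,h)\leqslant Dm$.

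Given this, Lemma \ref{angle} also holds with $\theta=6D$, so our argument gives $C=24D$ as well. Indeed, in the notation of that lemma, let $v\in G/H_\lambda$ and $a\neq b$, and go from $a$ to $b$ along $p$, $r$ and $q$, avoiding $v$. The shadow of this path consists of at most five geodesics: one for each of $p,r,q$, and at most one edge at each of $x,y$. It has no $H_\lambda$-labeled edge with endpoints in the coset $v$. Closing it up by the $H_\lambda$-labeled edge from $b$ to $a$ gives $\angle_v(a,b)\leqslant6D$. We do not pursue the further improvement to $4D$ indicated in a remark of \cite{Sun}.
\end{remark}

\begin{remark}
Once Lemma \ref{angle} and \eqref{spin} are known, the definition of $\Omega$ plays no role in Propositions \ref{generate} and \ref{free}. They hold for any action on a connected simplicial graph, any equivariant family of subgroups $N_v$ fixing $v$, and any invariant angles between neighbors which are symmetric and satisfy the triangle inequality, provided that the extended angles satisfy Lemma \ref{angle} and \eqref{spin} for some $\theta\geqslant0$. For example, consider a projection complex in which the projection distance $d_v(x,y)$ is at most $M$ whenever a geodesic from $x$ to $y$ avoids $v$. Taking $\angle_v(a,b)=d_v(a,b)$ for neighbors of $v$ and $\theta=3M$, we recover the free product theorem \cite[Theorem 1.6]{CMM} for every spinning constant greater than $12M$.
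\end{remark}

\section{Relative relation modules}\label{modules}

We finish with the application given in \cite[Section 6]{Sun}. Assume \eqref{deep}, and put $Q=G/K$ and $R_\lambda=H_\lambda/N_\lambda$. Theorem \ref{main} identifies $R_\lambda$ with the subgroup $H_\lambda K/K$ of $Q$. Conjugation makes the abelianizations $K^{ab}$ and $N_\lambda^{ab}$ into modules over $\mathbb ZQ$ and $\mathbb ZR_\lambda$, respectively. These are the \textit{relative relation modules}.

\begin{corollary}[Sun]
There is an isomorphism of $\mathbb ZQ$-modules
$$\bigoplus_{\lambda\in\Lambda}\mathbb ZQ\otimes_{\mathbb ZR_\lambda}N_\lambda^{ab}\cong K^{ab}.$$
\end{corollary}

\begin{proof}
The rule $gK\otimes[n]\mapsto[gng^{-1}]$ defines a $\mathbb ZQ$-homomorphism from left to right. As $T_\lambda$ maps bijectively onto a left transversal of $R_\lambda$ in $Q$, the left side is the direct sum of the groups $tK\otimes N_\lambda^{ab}$, for $\lambda\in\Lambda$ and $t\in T_\lambda$. By Theorem \ref{main}, the right side is the direct sum of the groups $(tN_\lambda t^{-1})^{ab}$ over the same pairs. The homomorphism maps each summand isomorphically onto the corresponding one.
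\end{proof}

\end{document}
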